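\documentclass{amsart}
\usepackage{amssymb}

\title{The Variant $K_{\pm}$ of $K$-theory by Clutching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diag}{diag}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\maketitle

\section*{Introduction}

A $K$-group usually has two descriptions, a topological one by vector
bundles and an analytic one by families of Fredholm operators. For a space
$X$ with an involution $\tau$, string theory led Witten~\cite{W} to a group
$K_{\pm}(X)$ in which $\tau$ exchanges the two terms of a virtual bundle.
Atiyah and Hopkins~\cite{AH} gave it both descriptions. The first is the
equivariant $K$-theory of the product of $X$ with a reflected line. The
second, $\mathcal{K}_{\pm}(X)$, is formed from Fredholm families with
$f(\tau x)=f(x)^{*}$. Their main theorem, over the complex or the real
numbers, is that there is a natural isomorphism
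\begin{equation}
\mathcal{K}_{\pm}(X)\cong K_{\pm}(X). \tag{1.1}
\end{equation}

Their proof constructs a map from the Dirac operator on $S^{2}$ or $S^{8}$,
represents both theories by classifying spaces, and compares these by a
theorem of James and Segal~\cite{JS}. The underlying spaces are handled by
the Atiyah--J\"anich theorem~\cite{A1}, which rests on Kuiper's
theorem~\cite{Ku}. The fixed sets are handled by the theorem of Atiyah and
Singer on self-adjoint Fredholm operators~\cite{AS}. Later accounts view
$K_{\pm}$ as a twisted equivariant theory~\cite{G1}, and the passage to the
reflected line as a case of a general Thom isomorphism~\cite{K3,FHT,G2}, or
of Kasparov's equivalence between a representation and its Clifford algebra
(see~\cite[\S3]{R}).

The purpose of this paper is to prove (1.1) without any of these theorems.
Modulo compact operators, a Fredholm family can be deformed to a unitary
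one, $u$. The condition on adjoints then reads
\[
u(\tau x)\,u(x)=1,
\]
and this says that $u$ is an \textbf{action of $\mathbb{Z}_{2}$ on a trivial
bundle}, with the Calkin algebra as scalars. Such actions are the clutching
data for equivariant bundles on the product of $X$ with a reflected circle.
Since Calkin coefficients only shift degrees by one, (1.1) follows. The one
substantial result we quote is the long exact sequence in the $K$-theory of
$C^{*}$-algebras, with ordinary Bott periodicity. Fixed points need no
separate treatment, and the real case has the same proof.

The ingredients are classical. Clutching is as in~\cite{A1}, and the use of
the Calkin algebra to shift degrees goes back to~\cite{AS,K1}. The argument
of Section~5 is a concrete form of Karoubi's description of the relative
$K$-group of a functor~\cite[II.2]{K2}, here the functor which forgets the
action. Closely related descriptions of twisted equivariant $K$-groups by
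Karoubi's triples are due to Kubota~\cite{Kub} and Gomi~\cite{G2}. Our
contribution is the observation that clutching over the Calkin algebra is
all that (1.1) requires.

Section~2 gives the definitions, and the proof occupies Sections~3--5.
Section~6 is a supplement, not needed for (1.1), which shows that the Dirac
map of~\cite{AH} is, up to sign, the inverse of our isomorphism. The real
case is in Section~7.

\section*{2. The two definitions}

Throughout, $G=\mathbb{Z}_{2}$ and $X$ is a compact Hausdorff $G$-space with
involution $\tau$. We write $R^{p,q}$ for $\mathbb{R}^{p}\oplus\mathbb{R}^{q}$
with $G$ acting by $-1$ on $\mathbb{R}^{p}$, and all $K$-groups have compact
supports. The first definition is
\begin{equation}
K_{\pm}(X)=K^{1}_{G}(X\times R^{1,0})\cong K_{G}(X\times R^{1,1}), \tag{2.1}
\end{equation}
the two forms being identified by periodicity.

For the second, let $\mathcal{F}(H)$ be the space of Fredholm operators, in
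the norm topology, on a separable infinite-dimensional Hilbert space $H$.
Let $[X,\mathcal{F}(H)]_{*}$ be the set of homotopy classes of maps
satisfying $f(\tau x)=f(x)^{*}$. The unitary group of $H$ is connected, so
this set is canonically independent of $H$. Let $J=\diag(1,-1)$ on
$H\oplus H$. Then $\mathcal{K}_{\pm}(X)$ is obtained by identifying $f$ and
$g$ whenever $f\oplus J$ and $g\oplus J$ are homotopic, and addition is
direct sum. Since $J\oplus J$ is unitarily equivalent to $J$, adding $J$
several times has the same effect as adding it once. Therefore
\begin{equation}
\mathcal{K}_{\pm}(X)=\varinjlim_{n}\,[X,\mathcal{F}(H^{2n})]_{*}, \tag{2.2}
\end{equation}
where the maps of the system are $f\mapsto f\oplus J$.

We shall use $K$-theory with coefficients in a $C^{*}$-algebra $A$, on which
$G$ acts trivially. For a locally compact $G$-space $Y$ this means
\[
K^{q}_{G}(Y;A)=K_{-q}\bigl(C_{0}(Y,A)\rtimes G\bigr).
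\]
For $A=\mathbb{C}$ it is the usual equivariant $K$-theory. We take for
granted the following standard facts; see~\cite[\S\S4,\,5,\,8,\,9,\,11]{B},
and~\cite{MF} for bundles.

\begin{enumerate}
\item[(a)] The $K$-groups of $C^{*}$-algebras are periodic, homotopy
invariant, and unchanged by tensoring with the compact operators. A short
exact sequence of algebras gives a natural long exact sequence of groups.

\item[(b)] Let $Y$ be compact and $A$ unital. By a \emph{bundle} we mean a
locally trivial bundle of finitely generated projective $A$-modules. Taking
sections identifies bundles on $Y$ with finitely generated projective
$C(Y,A)$-modules. For a bundle on $Y\times[0,1]$, a trivialization over one
end extends over the whole cylinder.
\end{enumerate}

A module over $C(Y,A)\rtimes G$ is a $C(Y,A)$-module with a compatible
involution. By averaging, it is finitely generated and projective over one
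ring if and only if it is so over the other. In the situation of (b),
$K_{G}(Y;A)$ is therefore the Grothendieck group of $G$-bundles. The regular
representation of $G$ has eigenvalues $1$ and $-1$, so the free module of
rank $n$ corresponds to
\[
W_{n}=Y\times A^{2n},\quad\text{with $G$ acting on $A^{2n}$ by }\;
j_{n}=\diag(1,-1,\dots,1,-1).
\]
Thus every class has the form $[E]-[W_{n}]$, and $[E]=[E']$ if and only if
$E\oplus W_{m}\cong E'\oplus W_{m}$ for some $m$.

\section*{3. Relation to the Calkin algebra}

Let $\mathcal{B}$ be the algebra of bounded operators on $H$, let
$\mathcal{C}$ be the ideal of compact operators, and put
$Q=\mathcal{B}/\mathcal{C}$. In this section we express both definitions in
terms of $Q$.

A continuous function into $Q$, vanishing at infinity, lifts to such a
function into $\mathcal{B}$. Indeed a partition of unity gives approximate
lifts, and a homomorphism of $C^{*}$-algebras has closed range. As a vector
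space $C_{0}(Y,A)\rtimes G$ is two copies of $C_{0}(Y,A)$. So
$\mathcal{C}\to\mathcal{B}\to Q$ gives a short exact sequence of crossed
products, and (a) gives an exact sequence
\[
K_{G}(Y;\mathcal{B})\longrightarrow K_{G}(Y;Q)
\stackrel{\partial}{\longrightarrow}K^{1}_{G}(Y)
\longrightarrow K^{1}_{G}(Y;\mathcal{B}).
\]
The outer groups vanish by the Eilenberg swindle. Namely, identify $H$ with
$H\oplus H\oplus\cdots$ and let $\sigma(b)=b\oplus b\oplus\cdots$. The
homomorphisms $\mathrm{id}\oplus\sigma$ and $\sigma$ are unitarily
equivalent, so $1+\sigma_{*}=\sigma_{*}$ on $K^{*}_{G}(Y;\mathcal{B})$.
Taking $Y=X\times R^{1,0}$ we obtain
\begin{equation}
\partial:K_{G}(X\times R^{1,0};Q)\cong K_{\pm}(X). \tag{3.1}
\end{equation}

We turn to the second definition. For unital $A$, call a continuous map
$u:X\to GL_{2n}(A)$ a \emph{cocycle} if $u(\tau x)=u(x)^{-1}$. Equivalently,
$(x,v)\mapsto(\tau x,u(x)v)$ is an action of $G$ on $X\times A^{2n}$. Let
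$\Gamma(X;A)$ be the direct limit, under $u\mapsto u\oplus j_{1}$, of the
sets of homotopy classes of cocycles. We claim that there is a natural
bijection, compatible with direct sums,
\begin{equation}
\mathcal{K}_{\pm}(X)\cong\Gamma(X;Q). \tag{3.2}
\end{equation}

An operator on $H^{2n}$ is Fredholm precisely when its image in $M_{2n}(Q)$
is invertible. Suppose that $a:X\to GL_{2n}(Q)$ satisfies
$a(\tau x)=a(x)^{*}$, and let $b$ be any lift of $a$. Then
$\frac12\bigl(b(x)+b(\tau x)^{*}\bigr)$ is a lift with the same symmetry as
$a$, and any two symmetric lifts are joined by a line segment of symmetric
lifts. Homotopies lift in the same way. Hence
\[
[X,\mathcal{F}(H^{2n})]_{*}=[X,GL_{2n}(Q)]_{*}.
\]
Now write an invertible element as $a=vp$, with $v$ unitary and $p$
positive. The maps $a\mapsto vp^{s}$, $1\geq s\geq0$, retract $GL_{2n}(Q)$
by deformation onto its unitary group. They commute both with adjoints and
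with inverses, as one sees from the polar decompositions
\[
a^{*}=v^{*}(vpv^{*}),\qquad a^{-1}=v^{*}(vp^{-1}v^{*}).
\]
On unitaries the two involutions agree, so they give the same sets of
equivariant homotopy classes. Finally, the image of $J$ is $j_{1}$, and so
(3.2) follows from (2.2).

\section*{4. Construction of the map}

It remains to compare $\Gamma(X;A)$ with $K_{G}(X\times R^{1,0};A)$, and here
$A$ can be any unital $C^{*}$-algebra.

Compactify $R^{1,0}$ to the circle $S$, which we regard as $[-1,1]$ with its
ends joined at a point $\infty$. The involution is $t\mapsto-t$. Since
$X\times\infty$ is an equivariant retract of $X\times S$,
\begin{equation}
K_{G}(X\times R^{1,0};A)=
\ker\bigl(K_{G}(X\times S;A)\to K_{G}(X\times\infty;A)\bigr). \tag{4.1}
\end{equation}

The half $X\times[0,1]$ meets its mirror image only at its two ends.
Consequently \emph{a $G$-bundle on $X\times S$ is the same thing as a bundle
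on $X\times[0,1]$ with an action of $G$, covering $\tau$, over each end.} To
recover the first from the second, place a second copy of the bundle over
$X\times[-1,0]$ by means of $(x,t)\mapsto(\tau x,-t)$, glue the copies at
the ends by the given actions, and let $G$ exchange them. Likewise an
isomorphism over $X\times[0,1]$ which is equivariant at both ends extends
uniquely to a $G$-isomorphism over $X\times S$.

For a cocycle $u$ of size $2n$, let $E(u)$ be the $G$-bundle given by
\[
X\times[0,1]\times A^{2n},\quad
\text{with the action $u$ at $t=0$ and the action $j_{n}$ at $t=1$.}
\]
Then $E(j_{n})=W_{n}$ and $E(u\oplus v)=E(u)\oplus E(v)$. A homotopy of
cocycles gives a homotopy of $G$-bundles, and so leaves $[E(u)]$ unchanged.
By (4.1) we therefore have a map
\begin{equation}
\Phi:\Gamma(X;A)\to K_{G}(X\times R^{1,0};A),\qquad
\Phi(u)=[E(u)]-[W_{n}]. \tag{4.2}
\end{equation}
It takes direct sums to sums and is natural in both $X$ and $A$.

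\section*{5. Equivalence of the definitions}

We first show that $\Phi$ is \textbf{surjective}. Write an element of (4.1)
as $[E]-[W_{n}]$. After adding some $W_{m}$ to both terms, we may assume
that $E$ is $G$-isomorphic to $W_{n}$ over $X\times\infty$. By (b) this
isomorphism extends from $X\times1$ to a trivialization of $E$ over
$X\times[0,1]$. In this trivialization the action at $t=1$ is $j_{n}$, and
the action at $t=0$ is some cocycle $u$. Thus $E\cong E(u)$.

Next we show that $\Phi$ is \textbf{injective}. A map $g:X\to GL_{2n}(A)$
transforms a cocycle $u$ into the cocycle
\[
(g\cdot u)(x)=g(\tau x)\,u(x)\,g(x)^{-1}.
\]
Suppose $\Phi(u)=\Phi(v)$. After adding copies of $j_{1}$, we may assume
that $u$ and $v$ have the same size $2n$ and that $E(u)\cong E(v)$. Over
$X\times[0,1]$ the isomorphism is a path of maps $g_{t}:X\to GL_{2n}(A)$
with
\[
g_{0}\cdot u=v,\qquad g_{1}\cdot j_{n}=j_{n}.
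\]
Hence there are homotopies of cocycles
\[
v\oplus j_{n}\;\simeq\;(g_{1}\cdot u)\oplus j_{n}
\;=\;(g_{1}\oplus g_{1}^{-1})\cdot(u\oplus j_{n})\;\simeq\;u\oplus j_{n}.
\]
The first comes from $g_{t}\cdot u$. The second comes from the path
\[
(g_{1}\oplus1)\,\rho_{\theta}\,(g_{1}^{-1}\oplus1)\,\rho_{\theta}^{-1},
\qquad
\rho_{\theta}=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix},\quad 0\leq\theta\leq\tfrac{\pi}{2},
\]
which joins $1$ to $g_{1}\oplus g_{1}^{-1}$. So $u$ and $v$ are equal in
$\Gamma(X;A)$.

Taking $A=Q$, and using (3.1) and (3.2), we have natural additive bijections
\begin{equation}
\Theta:\;\mathcal{K}_{\pm}(X)\cong\Gamma(X;Q)
\stackrel{\Phi}{\longrightarrow}K_{G}(X\times R^{1,0};Q)
\stackrel{\partial}{\longrightarrow}K_{\pm}(X). \tag{5.1}
\end{equation}
Thus \emph{for every compact Hausdorff space $X$ with involution,
$\mathcal{K}_{\pm}(X)$ is an abelian group, naturally isomorphic to
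$K_{\pm}(X)$.} This proves (1.1).

In either theory the group of a compact pair $(X,X')$ is the kernel of
restriction from $X/X'$ to its base point. By naturality, (5.1) therefore
extends to pairs, and so to locally compact spaces. The pairs
$(X\times S^{n},X\times\infty)$ give
$\mathcal{K}^{-n}_{\pm}(X)\cong K^{-n}_{\pm}(X)$ for all $n\geq0$, and with
this the periodicity of $\mathcal{K}_{\pm}$.

\begin{rem}
The proof accounts for the stabilization in the second definition. The
operator $J$ is the regular representation of $G$, and adding it is the
addition of a free module which occurs in the definition of any $K$-group.
\end{rem}

\section*{6. Relation to Dirac operators}

We now compare $\Theta$ with the map used in~\cite{AH}. Nothing above depends
on this section. The method is to reduce the Dirac family to a Toeplitz
family on the equator. Without involutions such a reduction is well
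known~\cite{A2,BW}; we have to carry it out compatibly with adjoints.

Let $M$ be the round sphere which compactifies $R^{1,1}$, and $r$ its
reflection. The fixed equator $N$ contains $\infty$ and bounds two closed
hemispheres $M_{+}$ and $M_{-}$. The self-adjoint Dirac operator $D$ on the
spinor bundle $\Sigma^{+}\oplus\Sigma^{-}$ is invertible. The reflection
lifts to a unitary involution, also written $r$, which commutes with $D$ and
exchanges $\Sigma^{+}$ and $\Sigma^{-}$. We fix its sign so that on
$\Sigma^{+}|_{N}$ it is Clifford multiplication by the outward unit normal
of $M_{-}$. (The other choice would replace each family $f$ by $-f$.)

Every $\xi\in K_{G}(X\times R^{1,1})$ has the form $[V]-[W_{n}]$, where $V$
is a $G$-vector bundle on $X\times M$ equal to $W_{n}$ over $X\times\infty$.
Take $V$ smooth along $M$, with an invariant metric and unitary connection,
and let $D_{x}$ be $D$ coupled to $V_{x}$. The Dirac family is
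$f(x)=rD_{x}(1+D_{x}^{2})^{-1/2}$, acting on positive $L^{2}$ spinors. Use
$(1+D_{x}^{2})^{1/4}$ to identify these with the Sobolev space
$\mathcal{H}_{x}=H^{1/2}(M,\Sigma^{+}\otimes V_{x})$. Then $f(x)$ is the
operator which represents the form
\begin{equation}
b_{x}(\psi,\phi)=\langle D_{x}\psi,r\phi\rangle,\qquad
\psi\in\mathcal{H}_{x},\quad\phi\in\mathcal{H}_{\tau x}, \tag{6.1}
\end{equation}
and $b_{\tau x}$ is the adjoint of $b_{x}$. Trivializing the Hilbert bundle
$(\mathcal{H}_{x})$ gives a class $\Delta(V)$ in $\mathcal{K}_{\pm}(X)$.
Another trivialization changes $f(x)$ to $g(\tau x)^{*}f(x)g(x)$ with $g$
invertible, which is homotopic to it by~\cite{Ku}. The map
of~\cite[\S4]{AH} is $\Delta(\xi)=\Delta(V)-\Delta(W_{n})$.

We need the following facts on boundary values~\cite{S},
\cite[Ch.~12--13]{BW}. Among the solutions of $D\psi=0$ in
$H^{1/2}(M_{+},\Sigma^{+})$, those smooth up to the boundary are dense.
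Restriction to $N$ maps the space of solutions isomorphically onto a closed
subspace of $L^{2}(N,\Sigma^{+})$, whose orthogonal projection commutes with
continuous functions modulo compact operators. In the present dimension this
subspace is the classical Hardy space. We take it as our $H$, so that
compression defines the Toeplitz homomorphism $T:C(N)\to Q$.

Let $U$ be the complement of the pole of $M_{-}$. Since $U$ is contractible,
the trivialization of $V$ over $X\times\infty$ extends to a unitary one over
$X\times U$, smooth along $U$. Away from the two poles, $G$ then acts on $V$
by a unitary matrix $u(x,y)$ with $u(\tau x,ry)=u(x,y)^{*}$. On $X\times N$
this is a cocycle with coefficients in $C(N)$, and we claim that
\begin{equation}
\Delta(V)\text{ corresponds under (3.2) to the cocycle }T(u). \tag{6.2}
\end{equation}

In $\mathcal{H}=H^{1/2}(M,\Sigma^{+})^{2n}$, let $L$ consist of the sections
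supported in $M_{-}$, and let $\mathcal{Z}\supset L$ consist of those with
$D\psi=0$ in the interior of $M_{+}$. Choose closed complements
\[
\mathcal{Z}=L\oplus P,\qquad\mathcal{H}=L\oplus P\oplus L'.
\]
Multiplying by a cut-off function equal to $1$ near $M_{+}$, we may suppose
that $P$ and $L'$ are supported in a fixed compact subset of $U$. Give
$P\cong\mathcal{Z}/L\cong H^{2n}$ the norm of $L^{2}(N)$, and declare the
three summands orthogonal. Map $\mathcal{H}$ to $\mathcal{H}_{x}$ by using
our trivialization over $U$ on $P\oplus L'$, and its mirror image over $rU$
on $L$. This is an isomorphism, since it is one on sections supported in
$M_{-}$ and on the quotient by these. Forms bounded on $L^{2}(M)$ are compact
on $\mathcal{H}$, so in computing (6.1) modulo compact forms we may ignore
the connection.

Suppose first that $\phi\in L$. Then $r\phi$ is a limit of smooth sections
supported in the interior of $M_{+}$, so (6.1) depends only on
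$\psi|_{M_{+}}$ and reduces to the uncoupled form
$\langle D\psi,r\phi\rangle$. This vanishes for all $\phi\in L$ exactly when
$\psi\in\mathcal{Z}$. As $D:H^{1/2}\to H^{-1/2}$ is onto, it pairs $L'$
perfectly with $L$.

Suppose next that $\psi,\phi\in P$. Then (6.1) reduces to
$\langle uD\psi,r\phi\rangle$, where we may cut off $u$ near the poles. For
smooth $\psi,\phi\in\mathcal{Z}$ we have $D\psi=0$ on $M_{+}$ and $Dr\phi=0$
on $M_{-}$, so Green's formula on $M_{-}$ gives
\[
\langle uD\psi,r\phi\rangle=\int_{N}\langle u\psi,\phi\rangle
-\int_{M_{-}}\langle[D,u]\psi,r\phi\rangle .
\]
By continuity this holds throughout $\mathcal{Z}$. The first term is the
Toeplitz form and the second is compact.

These two calculations, with the symmetry of $b_{x}$, show that modulo
compact operators
\[
f(x)=\begin{pmatrix}0&0&c\\0&T(u(x))&\bullet\\
c^{*}&\bullet&\bullet\end{pmatrix}\quad\text{on }L\oplus P\oplus L',
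\]
where $c:L'\to L$ is a constant isomorphism. Such a matrix is invertible
modulo compact operators whatever the dotted entries are. Shrink these
linearly to zero and deform $c$ to a unitary. The symmetry is preserved, and
the result is $T(u)\oplus J$. This proves (6.2), and in particular
$\Delta(W_{n})=0$.

Now the collapsing map $S\times N\to M$ induces the inclusion of
$K_{G}(X\times R^{1,1})$ in $K_{G}(X\times R^{1,0};C(N))$. It carries
$[0,1]\times N$ onto a hemisphere, which we take to be $M_{+}$, and so it
pulls $V$ back to $E(u)$. Thus $\xi=\Phi(u)$, and the naturality of $\Phi$
in the coefficients gives
\begin{equation}
\Theta\Delta(\xi)=\partial\,\Phi(T(u))=\partial\,T_{*}(\xi). \tag{6.3}
\end{equation}
Here $\partial T_{*}$ is the connecting map of the Toeplitz extension of
$C_{0}(\mathbb{R})\subset C(N)$, tensored with
$\Lambda=C_{0}(X\times R^{1,0})\rtimes G$. For any $C^{*}$-algebra $\Lambda$
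this map $K_{0}(C_{0}(\mathbb{R})\otimes\Lambda)\to K_{-1}(\Lambda)$ is, up
to sign, the periodicity isomorphism~\cite{C}, \cite[9.4.2]{B}. So under the
identification (2.1) we have $\Delta=\pm\Theta^{-1}$.

\section*{7. The real case}

Over the real numbers the first definition becomes
\[
KO_{\pm}(X)=KO^{1}_{G}(X\times R^{1,0})\cong KO_{G}(X\times R^{1,7}),
\]
and $\mathcal{KO}_{\pm}(X)$ is formed with a real Hilbert space. The
orthogonal group of this space is connected~\cite{PW}, and the facts (a) and
(b) hold for real $C^{*}$-algebras, with period~$8$~\cite{Sch}. Sections~2--5
make no other use of the scalars. As they stand, they therefore prove that
\begin{equation}
\Theta:\mathcal{KO}^{q}_{\pm}(X)\cong KO^{q}_{\pm}(X) \tag{7.1}
\end{equation}
for $q\leq0$, and hence for every $q$ modulo $8$.

The comparison with the Dirac map also carries over. Take $M=S^{8}$ and
$N=S^{7}$, with real spinors. The facts quoted on boundary values remain
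true, and the proof of (6.3) is unchanged. Since connecting maps commute
with external products, $\partial T_{*}$ is $m$ times the periodicity
isomorphism, for an integer $m$ independent of $X$. To find $m$, take $X=G$.
Both groups are then infinite cyclic, and $\Delta$ followed by the Fredholm
index sends a generator of $KO(\mathbb{R}^{8})$ to the index of the Dirac
operator coupled to it. This index is $\pm1$~\cite{A2}. Hence $m=\pm1$, and
again $\Delta=\pm\Theta^{-1}$.

\begin{thebibliography}{99}

\bibitem{A1} M.~F. Atiyah, \emph{$K$-theory}, Benjamin, New York, 1967.

\bibitem{A2} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem{AH} M.~F. Atiyah and M.~J. Hopkins, \emph{A variant of $K$-theory:
$K_{\pm}$}, arXiv:math/0302128.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{Index theory for
skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969),
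5--26.

\bibitem{B} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BW} B.~Boo\ss-Bavnbek and K.~P. Wojciechowski, \emph{Elliptic
boundary problems for Dirac operators}, Birkh\"auser, 1993.

\bibitem{C} J.~Cuntz, \emph{$K$-theory and $C^{*}$-algebras}, Lecture Notes
in Math. 1046, Springer, 1984, 55--79.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins and C.~Teleman, \emph{Loop groups
and twisted $K$-theory I}, J. Topol. \textbf{4} (2011), 737--798.

\bibitem{G1} K.~Gomi, \emph{A variant of $K$-theory and topological
T-duality for Real circle bundles}, arXiv:1310.8446.

\bibitem{G2} K.~Gomi, \emph{Freed--Moore $K$-theory}, arXiv:1705.09134.

\bibitem{JS} I.~M. James and G.~B. Segal, \emph{On equivariant homotopy
type}, Topology \textbf{17} (1978), 267--272.

\bibitem{K1} M.~Karoubi, \emph{Espaces classifiants en $K$-th\'eorie}, Trans.
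Amer. Math. Soc. \textbf{147} (1970), 75--115.

\bibitem{K2} M.~Karoubi, \emph{$K$-theory: an introduction}, Springer, 1978.

\bibitem{K3} M.~Karoubi, \emph{Twisted $K$-theory, old and new},
arXiv:math/0701789.

\bibitem{Kub} Y.~Kubota, \emph{Notes on twisted equivariant $K$-theory for
$C^{*}$-algebras}, arXiv:1511.05312.

\bibitem{Ku} N.~H. Kuiper, \emph{The homotopy type of the unitary group of
Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem{MF} A.~S. Mishchenko and A.~T. Fomenko, \emph{The index of elliptic
operators over $C^{*}$-algebras}, Math. USSR Izv. \textbf{15} (1980),
87--112.

\bibitem{PW} C.~R. Putnam and A.~Wintner, \emph{The orthogonal group in
Hilbert space}, Amer. J. Math. \textbf{74} (1952), 52--78.

\bibitem{R} J.~Rosenberg, \emph{The K\"unneth theorem in equivariant
$K$-theory for actions of a cyclic group of order $2$}, arXiv:1208.6355.

\bibitem{Sch} H.~Schr\"oder, \emph{$K$-theory for real $C^{*}$-algebras and
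applications}, Pitman Research Notes in Math. 290, Longman, 1993.

\bibitem{S} R.~T. Seeley, \emph{Singular integrals and boundary value
problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{W} E.~Witten, \emph{D-branes and $K$-theory}, J. High Energy Phys.
(1998), no.~12, 019.

\end{thebibliography}

\end{document}
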